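\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\prob}{\mathcal{P}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\SO}{SO}

\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lemma}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[teo]{Remark}

\title[Interior charge for anisotropic Riesz interactions]{Anisotropic Riesz interactions\\ and the charge inside a conductor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For the Riesz kernel $|x|^{-s}$ in $\R^d$ with $0<s\leq d-2$, the equilibrium measure of a compact set lies on its boundary. We determine when this remains true for all positive anisotropic Riesz kernels with positive Fourier transform. For a bounded domain with connected $C^2$ boundary, it does if and only if $s=d-2$ and the domain is an ellipsoid. Thus, for every sub-Coulombic exponent, a suitable anisotropy puts charge in the interior of any such domain, the ball included. At the Coulomb exponent an arbitrarily weak anisotropy has this effect on every domain that is not an ellipsoid, and the support then has positive volume. We also find all the anisotropies for which the uniform measure on the sphere remains optimal below the Coulomb exponent.
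\end{abstract}

\maketitle

\section{Introduction}

Electric charge at equilibrium sits on the surface of a conductor. The same happens for every Riesz interaction that is less singular than the Coulomb one, and this fact is the starting point for the study of the corresponding equilibrium measures. Many interactions, such as those between defects in a crystal, depend on direction as well as on distance. This paper decides when concentration on the boundary survives such a dependence.

Let $d\geq3$ and $0<s<d$. We consider kernels and energies of the form
\begin{equation}\label{eq:W}
W(x)=\frac1{|x|^s}\Phi\Big(\frac x{|x|}\Big),\qquad I(\mu)=\iint W(x-y)\,d\mu(x)\,d\mu(y).
\end{equation}
The profile $\Phi$ is called \emph{admissible} if it is smooth, even and strictly positive on $\sph^{d-1}$, and $\widehat W>0$ on $\sph^{d-1}$. A \emph{conductor} is the closure $E$ of a bounded open set $\Omega\subset\R^d$ with connected boundary of class $C^2$. For an admissible profile the energy is strictly convex, and it has exactly one minimizer $\mu^E_\Phi$ among the probability measures on $E$.

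The isotropic case $\Phi\equiv1$ is classical, see \cite{Landkof}: the minimizer is carried by $\partial E$ if $s\leq d-2$, and it charges $\Omega$ if $s>d-2$. On polytopes it retreats to faces of lower and lower dimension as $s$ decreases \cite{KM}.

For general profiles, Mora, Rondi, Scardia and Tolotti \cite{MRST} solved the problem when $E$ is an ellipsoid and $s\geq d-2$, following the planar results in \cite{MS,Mora}. They found that the minimizer does not depend on $\Phi$. In particular, it lies on $\partial E$ for $s=d-2$. For $s<d-2$ they gave a quadratic profile for which the uniform measure on the sphere is not optimal in the ball. That example does not say where the charge goes. In view of the isotropic theory, one might expect that it is only redistributed along the sphere, and that the same holds for every profile and every conductor.

We prove that the case covered by \cite{MRST} is the only one in which the charge always stays on the boundary.

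\begin{teo}\label{thm:main}
Let $d\geq3$, let $0<s<d$, and let $E=\overline\Omega$ be a conductor. Then $\mu_\Phi^E$ is supported on $\partial E$ for every admissible $\Phi$ if and only if $s=d-2$ and $E$ is an ellipsoid. More precisely:
\begin{enumerate}[(a)]
\item if $0<s<d-2$, there is an admissible $\Phi$ such that $\mu^E_\Phi(\Omega)>0$;
\item if $s=d-2$ and $E$ is not an ellipsoid, there is a smooth even function $\Phi_1$ such that $\mu^E_{1+\eps\Phi_1}(\Omega)>0$ for all sufficiently small $\eps>0$.
\end{enumerate}
\end{teo}

Part (a) is not a perturbative statement. If $s<d-2$ and $\Phi$ is close to $1$ in $C^2$, then $W$ is strictly superharmonic, and the minimum principle keeps the charge on $\partial E$. Note also the lack of monotonicity in $s$: on the ball no admissible profile produces interior charge at $s=d-2$, while some profile does at every other exponent.

A central question for anisotropic energies is how the profile affects the dimension of the minimizer. With a quadratic confinement, anisotropy can lower it \cite{MRS,CS,FMMRSV}. With a physical confinement, Theorem~\ref{thm:main} yields the opposite effect.

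\begin{cor}\label{cor:dim}
For the profiles in Theorem~\ref{thm:main}(a), the support of the minimizer has Hausdorff dimension at least $s+2$. For those in Theorem~\ref{thm:main}(b), it has positive Lebesgue measure. Hence, for $d-3<s\leq d-2$, anisotropy can strictly increase the dimension of the support, unless $s=d-2$ and $E$ is an ellipsoid.
\end{cor}

We also turn the example of \cite{MRST} into a classification.

\begin{teo}\label{thm:sphere}
Let $0<s<d-2$, let $\Phi$ be admissible, and let $B$ be the closed unit ball. If $d-s$ is not an even integer, then $\mu_\Phi^B$ is the uniform measure on $\partial B$ if and only if $\Phi$ is constant. If $d-s$ is an even integer, this happens if and only if the spherical harmonic components of $\Phi$ of degrees $2,4,\dots,d-2-s$ vanish.
\end{teo}

The main work is the proof of Theorem~\ref{thm:main}(a). As in \cite{CS,FMMRSV}, we view the energy as a superposition of one-dimensional energies, weighted by $\widehat W$. We first treat the ball for the auxiliary exponents $-1<s\leq0$, with $\widehat W$ concentrated on a narrow circular cone. If a minimizer lived on the sphere, a blow-up at the pole would produce a measure $\nu$ on $\R^{d-1}$ whose means over unit spheres are analytic outside a ball. A support theorem for spherical means, due to Volchkov \cite{Volchkov} and Agranovsky and Kuchment \cite{AK}, then shows that $\nu$ is itself analytic on a set so large that the Euler--Lagrange conditions cannot hold. A slicing argument raises $d$ and $s$ by one and replaces the ball by an arbitrary conductor. Iterating it gives the whole sub-Coulombic range. The profile is obtained by compactness, so the proof gives neither a formula for the minimizer nor an estimate of its interior mass.

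Part (b) follows from a first-order perturbation of the Coulomb kernel and a count of polynomials. It is a characterization of ellipsoids in the spirit of the converse of Newton's theorem \cite{DF}. Another characterization, by the second moments of the isotropic equilibrium measure, is given in \cite{Mortazavi}.

Section~\ref{sec:prelim} contains the tools we need. The cone construction is carried out in Section~\ref{sec:cone} and the slicing argument in Section~\ref{sec:slice}. Section~\ref{sec:coulomb} treats the Coulomb exponent and completes the proof of Theorem~\ref{thm:main}. Theorem~\ref{thm:sphere} is proved in Section~\ref{sec:sphere}.

\section{Preliminary results}\label{sec:prelim}

For a set $F$, we denote by $\prob(F)$ the probability measures whose support is a compact subset of $F$. We write $B_r$ for the closed ball of radius $r$ centered at the origin, and $\widehat f(\xi)=\int f(x)e^{-ix\cdot\xi}\,dx$. In this section $d\geq2$.

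\subsection{Directional energies}
For $0<s<d$, the Fourier transform is a bijection between the even functions, smooth away from the origin, that are homogeneous of degree $-s$ and those that are homogeneous of degree $s-d$. We call $\Psi=\widehat W|_{\sph^{d-1}}$ the \emph{symbol} of $W$, and we say that $\Psi$ is admissible if $\Phi$ is. For admissible kernels we have Parseval's identity
\begin{equation}\label{eq:parseval}
I(\mu)=(2\pi)^{-d}\int_{\R^d}\widehat W\,|\widehat\mu|^2\,d\xi\qquad\text{for }\mu\in\prob(\R^d).
\end{equation}
It follows by mollification, since the mollified kernels are bounded by a multiple of $W$.

We shall need singular symbols and also the exponents $-1<s\leq0$. For $s>-1$, $\mu\in\prob(\R^d)$ and $\omega\in\sph^{d-1}$ we set
\begin{equation}\label{eq:e}
e_\mu(\omega)=\begin{cases}
\displaystyle\int_0^\infty|\widehat\mu(r\omega)|^2\,r^{s-1}\,dr&\text{if }s>0,\medskip\\
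\displaystyle\int_0^\infty\big(|\widehat\mu(r\omega)|^2-\mathbf 1_{\{r<1\}}\big)\,r^{s-1}\,dr&\text{if }-1<s\leq0.
\end{cases}
\end{equation}
For a finite positive measure $\Psi$ on $\sph^{d-1}$ we define the convex functional
\[
I_\Psi(\mu)=\int_{\sph^{d-1}}e_\mu\,d\Psi .
\]
It depends only on the even part of $\Psi$. By \eqref{eq:parseval}, $I_\Psi=(2\pi)^dI$ when $s>0$ and $\Psi$ is admissible.

If $0<s\leq1$, every smooth, even and strictly positive $\Psi$ is admissible. Indeed, $\Phi(x)$ is a positive multiple of $\int|x\cdot\omega|^{-s}\Psi(\omega)\,d\omega$ for $s<1$, and of the integral of $\Psi$ over $\sph^{d-1}\cap x^\perp$ for $s=1$. For $-1<s\leq0$ we declare all smooth, even and strictly positive symbols to be admissible.

For $-1<s\leq 0$ let
\[
k(t)=\frac{|t|^{-s}-1}{s}\quad(s<0),\qquad k(t)=-\log|t|\quad(s=0),
\]
and let $K(m)=\iint k(t-t')\,dm(t)\,dm(t')$. Away from the origin, $\widehat k$ is a positive multiple of $|\xi|^{s-1}$. If $\mu_\omega$ is the image of $\mu$ under $x\mapsto x\cdot\omega$, then
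\begin{equation}\label{eq:eK}
e_\mu(\omega)=c_sK(\mu_\omega)+c_s',\qquad c_sK(m-m')=\int_0^\infty|\widehat m-\widehat m'|^2r^{s-1}\,dr .
\end{equation}
Here $c_s>0$ and $c'_s$ are constants, and $m,m'\in\prob(\R)$ have finite energy.

We recall from \cite{PS} that, for $-1<s<1$, the equilibrium measure of $[-1,1]$ is
\begin{equation}\label{eq:mstar}
m_*=c_*(1-t^2)^{\frac{s-1}2}\,dt,
\end{equation}
where $c_*$ is a normalization constant, and that its potential is constant on $[-1,1]$. For $s=1$ the one-dimensional energy in \eqref{eq:e} is a multiple of the squared $L^2$ norm, so \eqref{eq:mstar} is again its unique minimizer.

\subsection{Energy gaps}
We set $\En_\Psi(F)=\inf\{I_\Psi(\mu):\mu\in\prob(F)\}$. We say that $\Psi$ \emph{has a gap} on $E=\overline\Omega$ if
\[
\En_\Psi(\Omega)<\En_\Psi(\partial E).
\]
In this case no minimizer of $I_\Psi$ over $\prob(E)$ is supported on $\partial E$.

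\begin{lemma}\label{lem:stable}
Let $s>-1$ and let $\Psi_j\rightharpoonup\Psi$ weakly as measures.
\begin{enumerate}[(i)]
\item If $\mu_j\rightharpoonup\mu$ in $\prob(B_R)$, then $I_\Psi(\mu)\leq\liminf_jI_{\Psi_j}(\mu_j)$.
\item If $\Psi$ has a gap on $E$, then so does $\Psi_j$ for all large $j$.
\end{enumerate}
In particular, if $-1<s\leq1$ and some measure $\Psi$ has a gap on $E$, then some admissible symbol has a gap on $E$.
\end{lemma}

\begin{proof}
Truncating the integrals in \eqref{eq:e} at $r=T\geq1$ gives continuous functions on the compact space $\prob(B_R)\times\sph^{d-1}$, which increase to $e$ as $T\to\infty$. This proves (i), and hence $\liminf_j\En_{\Psi_j}(\partial E)\geq\En_\Psi(\partial E)$.

Mollification does not increase $|\widehat\mu|$. So, if $\Psi$ has a gap, there is $\mu\in\prob(\Omega)$ with a smooth density such that $I_\Psi(\mu)<\En_\Psi(\partial E)$. Since $e_\mu$ is continuous, $I_{\Psi_j}(\mu)\to I_\Psi(\mu)$, and (ii) follows. For the last claim, approximate the even part of $\Psi$ by smooth, even and strictly positive functions.
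\end{proof}

\subsection{Two support theorems}\label{sec:support}
Let $\sigma$ be the uniform probability measure on $\sph^{n-1}\subset\R^n$, with $\sigma=\frac12(\delta_{-1}+\delta_1)$ if $n=1$. We use the following facts.
\begin{enumerate}[(S1)]
\item If $w\in L^1(\R^n)$ is non-zero and has compact support, then
\[
\conv\supp(w\ast\sigma)=\conv\supp w+B_1 .
\]
\item If $w$ is continuous, $w(y)=O(|y|^{-b})$ at infinity for some $b>\frac{n-1}2$, and $w\ast\sigma$ has compact support, then $w$ has compact support.
\end{enumerate}
The first is a case of the theorem of supports \cite[Theorem~4.3.3]{Hor}. For $n\geq2$, the second follows from \cite[Theorem~1]{AK}, which states that a function in $L^p(\R^n)$, $1\leq p\leq\frac{2n}{n-1}$, is supported in a given convex body if its integrals vanish over almost all unit spheres that do not meet that body. For $n=1$ it suffices to note that $w(y+2)=-w(y)$ for large $|y|$.

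\subsection{The Euler--Lagrange conditions}
Let $0<s<d$, let $\Phi$ be admissible, and let $\mu=\mu^E_\Phi$ and $u=W\ast\mu-I(\mu)$. Taking variations along segments gives
\begin{equation}\label{eq:EL}
\int u\,d\lambda\geq0\quad\text{for every positive measure $\lambda$ on $E$ of finite energy.}
\end{equation}
By convexity, this condition characterizes the minimizer. Since $\int u\,d\mu=0$, applying it to restrictions of $\mu$ shows that $u=0$ $\mu$-a.e.

The next lemma is only needed for Corollary~\ref{cor:dim}. The bound $s+2$ on the dimension goes back to \cite{BCLR}; for the $L^2$ regularity of anisotropic minimizers see \cite{BX}. We include a proof of the local version we use.

\begin{lemma}\label{lem:reg}
Let $0<s\leq d-2$, let $\Phi$ be admissible, and let $0\leq\varphi\in C_c^\infty(\Omega)$. Then $\lambda=\varphi\,\mu^E_\Phi$ satisfies $\int|\widehat\lambda|^2|\xi|^{s+2-d}\,d\xi<\infty$.
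\end{lemma}

\begin{proof}
Let $a=\frac{d-s}2$, so that $\mu\in H^{-a}(\R^d)$. Convolution with $W$ is locally a pseudodifferential operator of order $-2a$, and its commutator with $\varphi$ has order $-2a-1$. Hence $\varphi u=W\ast\lambda+F$ with $F\in H^{a+1}_{\rm loc}(\R^d)$. Denote translation by $h$, $|h|\leq 1$, with a subscript. By \eqref{eq:EL}, and since $u=0$ $\mu$-a.e., we have $\int\varphi u\,d(2\lambda-\lambda_h-\lambda_{-h})\leq0$. Therefore
\[
I(\lambda-\lambda_h)\leq|\langle F-F_h,\lambda-\lambda_h\rangle|\leq C|h|\,\|\lambda-\lambda_h\|_{H^{-a}}\leq C|h|\,I(\lambda-\lambda_h)^{1/2}.
\]
So $I(\lambda-\lambda_h)\leq C|h|^2$, and we conclude by \eqref{eq:parseval} and Fatou's lemma.
\end{proof}

\section{Interior charge in the ball for $-1<s\leq0$}\label{sec:cone}

This section is devoted to the following result.

\begin{teo}\label{thm:base}
Let $d\geq2$ and $-1<s\leq0$, with $s<d-2$. Then some admissible symbol has a gap on the unit ball $B$.
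\end{teo}

Throughout the section we set
\[
n=d-1,\qquad\gamma=\frac{1-s}2\in\Big[\frac12,1\Big),\qquad b=n-1-s.
\]
The assumptions on $s$ give
\begin{equation}\label{eq:b}
b>\max\Big\{n-2,\frac{n-1}2\Big\}\geq0 .
\end{equation}
For small $\alpha>0$, let $\Psi_\alpha$ be the image of $\sigma$ under the map
\[
\theta\mapsto\omega_\theta=(\cos\alpha,\ \theta\sin\alpha)\in\sph^{d-1},\qquad\theta\in\sph^{n-1}.
\]
We first describe what minimizers of $I_{\Psi_\alpha}$ would look like near the pole $(1,0)$, as $\alpha\to0$, if they were supported on the sphere.

\begin{lemma}\label{lem:blowup}
Assume that, along a sequence $\alpha\to0$, the functional $I_{\Psi_\alpha}$ has a minimizer over $\prob(B)$ that is supported on $\partial B$. Then there are a number $r_*\geq0$, a radial positive Radon measure $\nu$ on $\R^n$, and a radial function $\cV\in L^1(\R^n)$ with the following properties.
\begin{enumerate}[(i)]
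\item $r_*$ is the smallest non-negative number such that $\cV=0$ a.e.\ in $\{|y|>r_*\}$.
\item In $\{|y|>r_*\}$, the measure $\nu\ast\sigma$ has a density given by a convergent series
\begin{equation}\label{eq:series}
\sum_{j=0}^\infty a_j|y|^{-b-2j},\qquad a_0>0 .
\end{equation}
If $r_*=0$, then $a_j=0$ for all $j\geq1$.
\item $\cV\ast\sigma$ is continuous in $\R^n\setminus\{0\}$ and vanishes on $\supp\nu\setminus\{0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mu_\alpha$ be the minimizers. By convexity we may assume that they are invariant under $x\mapsto-x$ and under the orthogonal transformations of the last $n$ variables. Then the projection $m_\alpha=(\mu_\alpha)_{\omega_\theta}$ is even and independent of $\theta$, and $I_{\Psi_\alpha}(\mu_\alpha)=c_sK(m_\alpha)+c'_s$.

\smallskip
\emph{Step 1: energy estimate.} Place the measure $m_*$ on the diameter of $B$ along the first axis. Its projection in the direction $\omega_\theta$ is $m_*$ dilated by $\cos\alpha$, so $K(m_\alpha)\leq K(m_*)+C\alpha^2$. Since $k\ast m_*$ is constant on $[-1,1]$, this means that
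\begin{equation}\label{eq:apriori}
K(m_\alpha-m_*)\leq C\alpha^2 .
\end{equation}
We introduce the variable $\tau=2(1-t)/\alpha^2$ and the constant $A_\alpha=\frac12c_*\alpha^{1+s}$. Let $\widetilde m_\alpha$ and $\eta_\alpha$ be the images of $m_\alpha/A_\alpha$ and $(m_\alpha-m_*)/A_\alpha$ under $t\mapsto\tau$. Then
\[
\widetilde m_\alpha=\eta_\alpha+\tau^{-\gamma}\Big(1-\frac{\alpha^2\tau}4\Big)^{-\gamma}\mathbf 1_{(0,4/\alpha^2)}\,d\tau ,
\]
and, by \eqref{eq:eK}, \eqref{eq:apriori} and scaling,
\begin{equation}\label{eq:etabound}
\int_\R|\widehat\eta_\alpha|^2|\xi|^{-2\gamma}\,d\xi\leq C .
\end{equation}
In particular the measures $\widetilde m_\alpha$ are locally uniformly bounded. If $0\leq\varphi\in C_c^\infty(1,2)$ is not zero, \eqref{eq:etabound} gives
\[
\int\varphi(\tau/R)\,d\widetilde m_\alpha\geq cR^{1-\gamma}-CR^{\frac12-\gamma}\qquad\text{for }2R<4/\alpha^2,
\]
with $c>0$. We can therefore fix $R>9$ such that
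\begin{equation}\label{eq:R}
\widetilde m_\alpha((R,2R))>0\qquad\text{for all small }\alpha.
\end{equation}

\smallskip
\emph{Step 2: the one-dimensional potential is constant away from the endpoints.} Let $U_\alpha=k\ast m_\alpha-K(m_\alpha)$. If $\mu'\in\prob(B)$ is axially symmetric and has finite energy, and $m'$ is its projection in the direction $\omega_\theta$, then $\int U_\alpha\,dm'\geq0$ by minimality. Taking for $\mu'$ smooth densities on the diameter, we obtain
\begin{equation}\label{eq:axis}
U_\alpha\geq0\quad\text{in }(-\cos\alpha,\cos\alpha).
\end{equation}
This holds first almost everywhere, and then everywhere, because $U_\alpha(t)$ is the limit of the averages of $U_\alpha$ over intervals centered at $t$. Taking for $\mu'$ normalized restrictions of $\mu_\alpha$, and using $\int U_\alpha\,dm_\alpha=0$, we obtain
\begin{equation}\label{eq:slack}
\int U_\alpha(x\cdot\omega_\theta)\,d\sigma(\theta)=0\qquad\text{for $\mu_\alpha$-a.e.\ }x .
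\end{equation}

Any two of the vectors $\omega_\theta$ form an angle of at most $2\alpha$. Hence, if $|x|=1$ and $|x\cdot\omega_\theta|<\cos3\alpha$ for one $\theta$, then $|x\cdot\omega_\theta|<\cos\alpha$ for all $\theta$. By \eqref{eq:axis} and \eqref{eq:slack}, $U_\alpha=0$ $m_\alpha$-a.e.\ in $(-\cos3\alpha,\cos3\alpha)$. By lower semicontinuity, $U_\alpha\leq0$ at every point of $\supp m_\alpha$ in this interval.

By \eqref{eq:R} and evenness, there are two such points $\pm t_\alpha$ with $t_\alpha\geq1-R\alpha^2$. The kernel $k$ is convex on each closed half-line, so $U_\alpha$ is convex on the closure of each component of $\R\setminus\supp m_\alpha$. Thus $U_\alpha\leq0$ on $[-t_\alpha,t_\alpha]$. Together with \eqref{eq:axis}, this gives
\begin{equation}\label{eq:flat}
U_\alpha(t)=0\qquad\text{for }|t|\leq1-R\alpha^2 .
\end{equation}

\smallskip
\emph{Step 3: the limit of the projections.} Let $V_\alpha=k\ast\eta_\alpha+C_\alpha$, where the constant $C_\alpha$ is chosen so that, on $[0,4/\alpha^2]$, the function $V_\alpha(\tau)$ is a positive multiple of $U_\alpha(1-\alpha^2\tau/2)$. The measure $\eta_\alpha$ has zero mass and zero first moment, so the Fourier transform of $k\ast\eta_\alpha$ is $c|\xi|^{-2\gamma}\widehat\eta_\alpha\in L^2(\R)$, with $c>0$. By \eqref{eq:etabound}, the $H^\gamma$ seminorms of $V_\alpha$ are bounded. By \eqref{eq:flat}, $V_\alpha=0$ on $[2R,4/\alpha^2-2R]$. Hence $V_\alpha$ is bounded in $H^\gamma_{\rm loc}(\R)$.

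Along a subsequence, $V_\alpha\to V$ in $L^q_{\rm loc}(\R)$ for all $q<\infty$, and locally uniformly if $\gamma>\frac12$. The limit vanishes on $(2R,\infty)$. Let $r_*\geq0$ be the smallest number such that $V=0$ a.e.\ in $(r_*^2,\infty)$, and set $\cV(y)=V(|y|^2)$. This function is integrable (recall that $\gamma>\frac12$ if $n=1$), and (i) holds. We may also assume that $\widetilde m_\alpha$ converges vaguely to a measure $m$, and we set $\eta=m-\tau_+^{-\gamma}\,d\tau$.

We now use the Wiener--Hopf factorization $|\xi|^{2\gamma}=(i\xi)^\gamma(-i\xi)^\gamma$. The functions $\Pi_\alpha=\Gamma(\gamma)^{-1}\tau_+^{\gamma-1}\ast\eta_\alpha$ are supported in $[0,\infty)$ and satisfy $\widehat\Pi_\alpha=(i\xi)^{-\gamma}\widehat\eta_\alpha$. By \eqref{eq:etabound} we may assume that they converge weakly in $L^2(\R)$ to a function $\Pi$, again supported in $[0,\infty)$. In the limit,
\begin{equation}\label{eq:WH}
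\widehat\eta=(i\xi)^\gamma\,\widehat\Pi,\qquad\widehat{V'}=-c\,(-i\xi)^{1-\gamma}\,\widehat\Pi .
\end{equation}
The distribution $V'$ is supported in $(-\infty,r_*^2]$. For $\delta>0$, the function $(\delta-i\xi)^{\gamma-1}$ is the Fourier transform of an integrable function supported in $(-\infty,0]$. Moreover, $(\delta-i\xi)^{\gamma-1}\widehat{V'}\to-c\,\widehat\Pi$ in $L^2$ as $\delta\to0$, by dominated convergence. It follows that $\supp\Pi\subset[0,r_*^2]$. By the first identity in \eqref{eq:WH}, the density of $m$ on $(r_*^2,\infty)$ is
\begin{equation}\label{eq:m}
\tau^{-\gamma}+\frac1{\Gamma(-\gamma)}\int_0^{r_*^2}\Pi(h)(\tau-h)^{-\gamma-1}\,dh=\tau^{-\gamma}\Big(1+\sum_{j=1}^\infty a'_j\tau^{-j}\Big).
\end{equation}
The series converges for $\tau>r_*^2$, and all the $a_j'$ vanish if $r_*=0$.

\smallskip
\emph{Step 4: the limit of the measures.} We parametrize the hemisphere $\{|x|=1,\ x_1>0\}$ by $x=(\sqrt{1-\alpha^2|y|^2},\alpha y)$. Let $\nu_\alpha$ be the restriction of $\mu_\alpha/A_\alpha$ to the hemisphere, written in the variable $y\in\R^n$. The value of $\tau$ that corresponds to $t=x\cdot\omega_\theta$ is
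\[
T_\alpha(y,\theta)=\alpha^{-2}|x-\omega_\theta|^2,
\]
and $T_\alpha(y,\theta)\to|y-\theta|^2$ locally uniformly. For fixed $L$ and small $\alpha$, the points $x\in\partial B$ with $|x-\omega_\theta|\leq L\alpha$ lie in the hemisphere and satisfy $|y|\leq L+1$. Also, $\nu_\alpha(B_L)\leq\widetilde m_\alpha([0,(L+2)^2])$. Hence, along a subsequence, $\nu_\alpha$ converges vaguely to a radial measure $\nu$, and $m$ is the image of $\nu\otimes\sigma$ under $(y,\theta)\mapsto|y-\theta|^2$. Equivalently, $m$ is the image of the radial measure $\nu\ast\sigma$ under $y\mapsto|y|^2$. Since $2-n-2\gamma=-b$, property (ii) follows from \eqref{eq:m}.

Finally, let $\overline V_\alpha(y)=\int V_\alpha(T_\alpha(y,\theta))\,d\sigma(\theta)$. By \eqref{eq:slack}, $\overline V_\alpha=0$ $\nu_\alpha$-a.e. We claim that $\cV\ast\sigma$ is continuous away from the origin and that
\begin{equation}\label{eq:conv}
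\overline V_\alpha(y_\alpha)\to(\cV\ast\sigma)(y)\qquad\text{whenever }y_\alpha\to y\neq0 .
\end{equation}
For $\gamma>\frac12$ this follows from the locally uniform convergence of $V_\alpha$. For $\gamma=\frac12$ we have $n\geq2$. In this case $T_\alpha(y_\alpha,\theta)$ is an affine function of $\theta\cdot y_\alpha/|y_\alpha|$, whose coefficients tend to $1+|y|^2$ and $-2|y|$. The law of $\theta\cdot y_\alpha/|y_\alpha|$ under $\sigma$ has a fixed density in $L^{3/2}(\R)$. Translations and dilations act continuously on $L^{3/2}$, and $V_\alpha\to V$ in $L^3_{\rm loc}$, so the claim holds in this case too. Every point of $\supp\nu$ is a limit of zeros of $\overline V_\alpha$, and (iii) follows from \eqref{eq:conv}.
\end{proof}

The equation for $\nu$ given by \eqref{eq:series} determines $\nu$ only up to oscillating terms, which come from the zeros of $\widehat\sigma$ and have size $|y|^{-(n-1)/2}$. Because $b>\frac{n-1}2$, such terms would destroy the positivity of $\nu$. The next lemma makes this precise.

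\begin{lemma}\label{lem:deconv}
Let $b$ satisfy \eqref{eq:b} and let $r_*\geq0$. Let $\nu$ be a radial positive Radon measure on $\R^n$ such that $\nu\ast\sigma$ is given by \eqref{eq:series} in $\{|y|>r_*\}$. Set $\rho_*=\max\{r_*-1,0\}$. Then $\nu$ has a real-analytic density in $\{|y|>\rho_*\}$, and this set is contained in $\supp\nu$.
\end{lemma}

\begin{proof}
We construct an analytic solution and then show that it equals $\nu$. The Yukawa potential
\[
Y(r)=\int_0^\infty u^{-n/2}e^{-u-r^2/(4u)}\,du
\]
solves $\Delta Y=Y$ in $\R^n\setminus\{0\}$, as a function of $r=|y|$, and satisfies $Y(r)\leq Ce^{-r}$ for $r\geq1$. By the mean value property for this equation,
\begin{equation}\label{eq:mean}
\int Y(\lambda|y-\theta|)\,d\sigma(\theta)=S(\lambda)Y(\lambda|y|)\quad\text{for }|y|>1,\ \lambda>0,
\end{equation}
where $S(\lambda)=\int e^{\lambda\theta_1}\,d\sigma(\theta)$. For $\beta>\max\{n-2,0\}$, Fubini's theorem gives
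\begin{equation}\label{eq:mellin}
\int_0^\infty\lambda^{\beta-1}Y(\lambda r)\,d\lambda=c(\beta)\,r^{-\beta},\qquad c(\beta)=2^{\beta-1}\Gamma\Big(\frac\beta2\Big)\Gamma\Big(\frac{\beta-n+2}2\Big).
\end{equation}
We define
\[
g(\lambda)=\sum_{j=0}^\infty\frac{a_j\lambda^{2j}}{c(b+2j)},\qquad v(r)=\int_0^\infty\lambda^{b-1}\frac{g(\lambda)}{S(\lambda)}Y(\lambda r)\,d\lambda .
\]
For every $\delta>0$ we have $|a_j|\leq C_\delta(r_*+\delta)^{2j}$. By Stirling's formula, $(2j)!/c(b+2j)$ grows at most polynomially in $j$. Moreover $S(\lambda)\geq c_\delta e^{(1-\delta)\lambda}$. Consequently,
\[
|g(\lambda)|/S(\lambda)\leq C_\delta\, e^{(r_*-1+\delta)\lambda}\qquad\text{for all }\lambda\geq0,\ \delta>0 .
\]
So the integral defining $v$ converges for $r>\rho_*$. Since $|Y(r)|\leq Y(\sqrt{\Re(r^2)})$ for complex $r$ with $\Re(r^2)>0$, the function $v$ is real-analytic on $(\rho_*,\infty)$. The substitution $\lambda\mapsto\lambda/r$ shows that $r^bv(r)\to a_0>0$ as $r\to\infty$. By \eqref{eq:mean} and \eqref{eq:mellin},
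\begin{equation}\label{eq:vsolves}
\int v(|y-\theta|)\,d\sigma(\theta)=\sum_{j=0}^\infty a_j|y|^{-b-2j}\qquad\text{for }|y|>\rho_*+1 .
\end{equation}

Since $\nu$ is positive, for large $r$ we have
\[
\nu(\{r-1\leq|y|\leq r+1\})\leq(\nu\ast\sigma)(\{r-2\leq|y|\leq r+2\})\leq Cr^{n-1-b}.
\]
As $\nu$ is radial, it follows that $\nu(y+B_1)\leq C|y|^{-b}$ for large $|y|$. Now let $0<\delta<1$, let $\varphi$ be a smooth function supported in $B_\delta$, and set
\[
w=\varphi\ast\big(\nu-v(|y|)\mathbf 1_{\{|y|>\rho_*+\delta\}}\,dy\big).
\]
Then $w(y)=O(|y|^{-b})$, and $w\ast\sigma$ is supported in $B_{\rho_*+1+2\delta}$ by \eqref{eq:vsolves}. By (S2), $w$ has compact support, and by (S1) it is supported in $B_{\rho_*+2\delta}$. Since $\varphi$ and $\delta$ are arbitrary, $\nu=v(|y|)\,dy$ in $\{|y|>\rho_*\}$. The zeros of $v$ are isolated, so this set is contained in $\supp\nu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:base}]
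We show that the assumption of Lemma~\ref{lem:blowup} leads to a contradiction. Let $r_*$, $\nu$ and $\cV$ be given by that lemma. By (iii) and Lemma~\ref{lem:deconv}, $\cV\ast\sigma$ vanishes in $\{|y|>\rho_*\}$.

If $r_*>0$, then $\conv\supp\cV=B_{r_*}$, and (S1) gives $\conv\supp(\cV\ast\sigma)=B_{r_*+1}$. This is impossible because $\rho_*<r_*+1$.

If $r_*=0$, then $\nu$ has a continuous density in $\R^n\setminus\{0\}$, so $\nu\ast\sigma$ has a bounded density in $B_{1/2}$. By (ii), this density is $a_0|y|^{-b}$ with $a_0,b>0$, which is again impossible.

Hence, for small $\alpha$, no minimizer of $I_{\Psi_\alpha}$ over $\prob(B)$ is supported on $\partial B$. The infimum over $\prob(\partial B)$ is attained, so $\En_{\Psi_\alpha}(B)<\En_{\Psi_\alpha}(\partial B)$. Dilating a minimizer by a factor slightly less than $1$ shows that $\Psi_\alpha$ has a gap on $B$. Lemma~\ref{lem:stable} concludes the proof.
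\end{proof}

\section{Interior charge in every conductor for $0<s<d-2$}\label{sec:slice}

The next theorem raises the dimension and the exponent together, and passes from the ball to a general conductor.

\begin{teo}\label{thm:slice}
Let $d\geq3$ and $0<s<d-2$. Assume that, in dimension $d-1$ and for the exponent $s-1$, an admissible symbol $\psi$ has a gap on the unit ball. Then, for every conductor $E\subset\R^d$, some admissible symbol for the exponent $s$ has a gap on $E$.
\end{teo}

We first fix coordinates. For almost every direction, the height function on $\partial E$ has only non-degenerate critical points, by Sard's theorem for the Gauss map. For almost every direction it also has a unique maximum point, because the support function of $E$ is differentiable almost everywhere. We choose such a direction as the first axis and write $x=(t,z)\in\R\times\R^{d-1}$ and $\xi=(\xi_1,\zeta)$. The projection of $\Omega$ on this axis is an interval $(t_-,t_+)$.

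The conclusion of the theorem is invariant under affine maps, since $W\circ A$ is admissible whenever $W$ is and $A$ is invertible. We may thus assume that, near the top point, $\partial E$ is the graph
\begin{equation}\label{eq:top}
t=t_+-|z|^2+o(|z|^2).
\end{equation}
Let $\Omega_t$ and $\Gamma_t$ be the slices of $\Omega$ and $\partial E$ at height $t$, seen as subsets of $\R^{d-1}$, and set
\[
p(t)=\En_\psi(\Omega_t),\qquad q(t)=\En_\psi(\Gamma_t).
\]
Both functions are bounded below, by a positive constant if $s>1$. The function $p$ is finite and upper semicontinuous on $(t_-,t_+)$, and $q$ is lower semicontinuous.

\begin{lemma}\label{lem:slices}
We have $p(t)\leq q(t)$ for all but finitely many $t$, and $p(t)<q(t)$ for all $t<t_+$ close to $t_+$.
\end{lemma}

\begin{proof}
If $t$ is not a critical value of the height, then $\Omega_t$ has $C^2$ boundary $\Gamma_t$. Choose a smooth vector field $X$ that points strictly into $\Omega_t$ along $\Gamma_t$. For small $h>0$, the map $z\mapsto z+hX(z)$ sends $\Gamma_t$ into $\Omega_t$. The functional $I_\psi$ is the interaction energy of a kernel that is continuous away from the origin. This kernel is comparable to $|z|^{1-s}$ if $s>1$, has the form $-c\log|z|+O(1)$ if $s=1$, and is continuous everywhere if $s<1$. By dominated convergence, if $\nu\in\prob(\Gamma_t)$ has finite energy, then the energies of its images converge to $I_\psi(\nu)$ as $h\to0$. Thus $p(t)\leq q(t)$.

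Now let $t\to t_+$. By \eqref{eq:top}, the sets $(t_+-t)^{-1/2}\Gamma_t$ eventually lie in any given neighborhood of the unit sphere, and the sets $(t_+-t)^{-1/2}\Omega_t$ eventually contain any given compact subset of the open unit ball. A dilation changes $I_\psi$ by an increasing affine function. The strict inequality therefore follows from the gap on the ball and Lemma~\ref{lem:stable}(i).
\end{proof}

If the projection of $\mu\in\prob(E)$ on the first axis has a density $g\in L^2$, we disintegrate $\mu=g(t)\,dt\otimes\mu_t$ and define
\[
J(\mu)=\int g(t)^2I_\psi(\mu_t)\,dt .
\]
Clearly
\begin{equation}\label{eq:Jlower}
J(\mu)\geq\int g^2q\,dt\qquad\text{if }\supp\mu\subset\partial E .
\end{equation}

\begin{lemma}\label{lem:recovery}
Let $f\in L^2(t_-,t_+)$ be a probability density such that $f^2p$ is integrable. Then there are measures $\mu^j\in\prob(\Omega)$ whose projections $f_j$ converge to $f$ in $L^2$, and such that $\limsup_jJ(\mu^j)\leq\int f^2p\,dt$.
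\end{lemma}

\begin{proof}
Let $f_j$ be the normalized restriction of $f$ to $D_j=[t_-+\frac1j,t_+-\frac1j]$, for large $j$. By upper semicontinuity, there is a continuous function $p_j>p$ on $D_j$ with $\int f_j^2p_j\leq\int f_j^2p+\frac1j$. For each $t_0\in D_j$ choose $\nu\in\prob(\Omega_{t_0})$ with $I_\psi(\nu)<p_j(t_0)$. Then $\nu\in\prob(\Omega_t)$ and $I_\psi(\nu)<p_j(t)$ for all $t$ in a closed interval around $t_0$. Finitely many such intervals cover $D_j$. This gives a piecewise constant family $\nu_t$, and we take $\mu^j=f_j\,dt\otimes\nu_t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:slice}]
Let $G(\zeta)=\psi(\zeta/|\zeta|)|\zeta|^{s-d}$. If $\mu=g\,dt\otimes\mu_t$ with $g\in L^2$, then $\widehat\mu(\cdot,\zeta)$ is the Fourier transform of $t\mapsto g(t)\widehat\mu_t(\zeta)$. Hence
\begin{equation}\label{eq:planch}
\frac1{2\pi}\int_\R|\widehat\mu(\xi_1,\zeta)|^2\,d\xi_1=\int g(t)^2|\widehat\mu_t(\zeta)|^2\,dt .
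\end{equation}

\smallskip
\emph{The case $s>1$.} The function $\Psi(\xi)=G(\zeta)/(2\pi)$ is integrable on $\sph^{d-1}$. If $I_\Psi(\mu)<\infty$, then $\widehat\mu(\cdot,\zeta)\in L^2(\R)$ for almost every $\zeta$, so the projection of $\cos(\zeta\cdot z)\mu$ belongs to $L^2$. Choosing $\zeta$ so small that $\cos(\zeta\cdot z)\geq\frac12$ on $E$, we see that the projection of $\mu$ belongs to $L^2$. Whenever the latter holds, \eqref{eq:planch} gives $I_\Psi(\mu)=J(\mu)$.

We apply Lemma~\ref{lem:recovery} with $f$ proportional to $1/p$, then Lemma~\ref{lem:slices}, and finally \eqref{eq:Jlower} with the Cauchy--Schwarz inequality. This yields
\[
\En_\Psi(\Omega)\leq\Big(\int\frac{dt}p\Big)^{-1}<\Big(\int\frac{dt}q\Big)^{-1}\leq\En_\Psi(\partial E).
\]
So $\Psi$ has a gap on $E$.

It remains to regularize $\Psi$ without losing the positivity of the kernel. As a function on $\R^d$, $G(\zeta)$ is the Fourier transform of the positive measure $\delta_0(t)\otimes w(z)\,dz$, where $w>0$ is the kernel with symbol $\psi$. Let $\chi_j\geq0$ be a smooth approximate identity on $\SO(d)$, and set
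\[
\Psi_j(\omega)=\frac1j+\int_{\SO(d)}\Psi(Q\omega)\chi_j(Q)\,dQ .
\]
These symbols are smooth, even and strictly positive, and they converge to $\Psi$ in $L^1$. The kernel with symbol $\Psi_j$ is the sum of a positive multiple of $|x|^{-s}$ and an average of positive measures. Thus $\Psi_j$ is admissible, and Lemma~\ref{lem:stable} applies.

\smallskip
\emph{The case $0<s\leq1$.} Now $G(\zeta)$ is not integrable on $\sph^{d-1}$. We cut it off near the first axis and add a large Dirac mass at $\mathbf e=(1,0)$, whose role is to fix the projection.

Let $f$ be the probability density proportional to $((t-t_-)(t_+-t))^{(s-1)/2}$. It belongs to $L^2$. By \eqref{eq:mstar}, there is a constant $e_*$ such that $e_\mu(\mathbf e)\geq e_*$ on $\prob(E)$, with equality exactly when the projection of $\mu$ is $f$. The function $f^2p$ is integrable. Indeed, $p$ is bounded if $s<1$. If $s=1$, then $f$ is constant and $p$ grows at most logarithmically at $t_\pm$, since $\Omega$ contains open balls tangent to $\partial E$ at these heights. By Lemma~\ref{lem:slices} we can fix $\Lambda$ with
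\[
\int f^2p\,dt<\Lambda<\int f^2q\,dt .
\]

For $\eps\geq0$ and for $\mu\in\prob(E)$ with projection $g\in L^2$, let
\[
J_\eps(\mu)=\frac1{2\pi}\int_{\{|\zeta|>\eps|\xi_1|\}}G(\zeta)\big(|\widehat\mu(\xi)|^2-\mathbf 1_{\{|\zeta|<1\}}|\widehat g(\xi_1)|^2\big)\,d\xi .
\]
Since $|\widehat\mu_t(\zeta)-1|\leq C|\zeta|$, Plancherel's theorem gives
\begin{equation}\label{eq:low}
\int_\R\big||\widehat\mu(\xi_1,\zeta)|^2-|\widehat g(\xi_1)|^2\big|\,d\xi_1\leq C|\zeta|\,\|g\|_2^2 .
\end{equation}
As $s>0$, the part of $J_\eps$ with $|\zeta|<1$ converges absolutely, also for $\eps=0$. In the remaining part the integrand is non-negative. Hence $J_\eps(\mu)\to J_0(\mu)$ as $\eps\to0$, and $J_0=J$ by \eqref{eq:planch}. Using \eqref{eq:low} for $|\zeta|<\rho$ and discarding $|\widehat\mu|^2$ for $|\zeta|\geq\rho$, we also obtain
\begin{equation}\label{eq:almostmono}
J_\eps(\mu)\leq J_{\eps'}(\mu)+\kappa_\eps(g)\qquad\text{for }0\leq\eps'<\eps,
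\end{equation}
where
\[
\kappa_\eps(g)=\inf_{0<\rho<1}\Big(C\rho^s\|g\|_2^2+C_\rho\int_{\{|\xi_1|\geq\rho/\eps\}}|\widehat g|^2\,d\xi_1\Big).
\]
This quantity is upper semicontinuous in $g\in L^2$, and it tends to $0$ as $\eps\to0$ for fixed $g$.

Let $\mathcal K$ be the compact set of the measures in $\prob(\partial E)$ with projection $f$. For $\eps>0$ the functional $J_\eps$ is lower semicontinuous on $\mathcal K$. If $\eps_j\to0$ and $\mu_j\rightharpoonup\mu$ in $\mathcal K$, then \eqref{eq:almostmono} gives
\[
\liminf_jJ_{\eps_j}(\mu_j)\geq J_\eps(\mu)-\kappa_\eps(f)\qquad\text{for every }\eps>0 .
\]
As $\eps\to0$ the right-hand side tends to $J(\mu)$, which exceeds $\Lambda$ by \eqref{eq:Jlower}. We can therefore fix $\eps>0$ such that
\begin{equation}\label{eq:epschoice}
\int f^2p\,dt+\kappa_\eps(f)<\Lambda<\inf_{\mathcal K}J_\eps .
\end{equation}

For $M\geq0$ consider the measure on $\sph^{d-1}$ given by
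\[
\Psi_M=\frac1{2\pi}G(\zeta)\mathbf 1_{\{|\zeta|>\eps|\xi_1|\}}\,\mathcal H^{d-1}+M\delta_{\mathbf e}.
\]
If $\mu$ has projection $g\in L^2$, then
\[
I_{\Psi_M}(\mu)=J_\eps(\mu)+L(g)+Me_\mu(\mathbf e),\qquad L(g)=\frac1{2\pi}\int_{\{\eps|\xi_1|<|\zeta|<1\}}G(\zeta)|\widehat g(\xi_1)|^2\,d\xi .
\]
Both $L(g)$ and $e_\mu(\mathbf e)$ are finite and depend continuously on $g\in L^2(t_-,t_+)$.

We claim that $\En_{\Psi_M}(\partial E)>\Lambda+L(f)+Me_*$ for large $M$. Otherwise, along a sequence $M\to\infty$, there are $\mu_M\in\prob(\partial E)$ with
\[
I_{\Psi_0}(\mu_M)+M\big(e_{\mu_M}(\mathbf e)-e_*\big)\leq\Lambda+L(f).
\]
Both terms on the left are non-negative. By lower semicontinuity, any limit point $\mu$ belongs to $\mathcal K$ and satisfies $J_\eps(\mu)\leq\Lambda$, contradicting \eqref{eq:epschoice}.

Fix such an $M$. For the measures $\mu^j$ of Lemma~\ref{lem:recovery}, \eqref{eq:almostmono} and \eqref{eq:epschoice} give
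\[
\limsup_jI_{\Psi_M}(\mu^j)\leq\int f^2p\,dt+\kappa_\eps(f)+L(f)+Me_*<\Lambda+L(f)+Me_* .
\]
So $\Psi_M$ has a gap on $E$. Since $s\leq1$, Lemma~\ref{lem:stable} provides an admissible symbol with a gap.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Let $j=\lceil s\rceil\geq1$. Then $-1<s-j\leq0$ and $s-j<(d-j)-2$; in particular $d-j\geq2$. Theorem~\ref{thm:base} gives an admissible symbol with a gap on the ball for the pair $(d-j,s-j)$. We apply Theorem~\ref{thm:slice} $j$ times, using the ball as the conductor in the first $j-1$ steps and $E$ in the last one. We obtain an admissible profile with a gap on $E$, and its minimizer charges $\Omega$.
\end{proof}

\begin{remark}
If $E$ is a convex polytope with non-empty interior, then $\mu^E_\Phi(\partial E)$ can be made arbitrarily small, in contrast with the isotropic result of \cite{KM}. Let $n_i$ be the normals to the facets. Take $\Psi=\sum_i(\delta_{n_i}+\delta_{-n_i})$ if $0<s\leq1$, and $\Psi(\omega)=\sum_i|\omega-(\omega\cdot n_i)n_i|^{s-d}$ if $s>1$. As above, $\Psi$ is a weak limit of admissible symbols. By Lemma~\ref{lem:stable}(i), every limit point $\mu$ of the corresponding minimizers satisfies $I_\Psi(\mu)<\infty$. Its projections in the directions $n_i$ then have no atoms, so $\mu(\partial E)=0$. Since $\partial E$ is closed, the boundary masses of the minimizers tend to zero. We do not know whether the same can happen on the ball for $s<d-2$.
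\end{remark}

\section{Characterization of ellipsoids for $s=d-2$}\label{sec:coulomb}

Let $N(x)=|x|^{2-d}$, and let $\mu_0$ be the Newtonian equilibrium measure of the conductor $E$. Since $\partial E$ is connected and of class $C^2$, both $\Omega$ and $\R^d\setminus E$ are connected. The potential $N\ast\mu_0$ is constant on $E$, and by Hopf's lemma $\mu_0$ has a continuous and strictly positive density on $\partial E$.

Let $\mathcal X$ be the space of the real even kernels that are smooth away from the origin and homogeneous of degree $2-d$. For $H\in\mathcal X$ we write $\langle\lambda,\lambda'\rangle_H=\int H\ast\lambda\,d\lambda'$, and we set $\|\lambda\|^2=\langle\lambda,\lambda\rangle_N$. The kernel $N+\eps H$ is admissible for small $|\eps|$, and $|\langle\lambda,\lambda'\rangle_H|\leq C\|\lambda\|\,\|\lambda'\|$ by \eqref{eq:parseval}. We denote the minimizer for this kernel by $\mu_\eps$.

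\begin{lemma}\label{lem:harm}
Let $H\in\mathcal X$. Assume that $\mu_\eps$ is supported on $\partial E$ along a sequence $\eps\to0^+$ and along a sequence $\eps\to0^-$. Then $H\ast\mu_0$ is harmonic in $\Omega$.
\end{lemma}

\begin{proof}
Let $u_\eps$ be the function in \eqref{eq:EL} for the kernel $N+\eps H$. Since $\langle\mu_0,\mu_0-\mu_\eps\rangle_N=0$, we have
\[
0\leq\int u_\eps\,d\mu_0=-\|\mu_0-\mu_\eps\|^2+\eps\langle\mu_\eps,\mu_0-\mu_\eps\rangle_H .
\]
The norms $\|\mu_\eps\|$ are bounded by minimality. Therefore
\begin{equation}\label{eq:second}
\|\mu_0-\mu_\eps\|\leq C|\eps|,\qquad\int u_\eps\,d\mu_0\leq C\eps^2 .
\end{equation}

Fix $x_0\in\Omega$ and let $\varpi$ be the harmonic measure of $\Omega$ at $x_0$. It has a bounded density on $\partial E$, so $\varpi\leq C\mu_0$. By \eqref{eq:EL} and \eqref{eq:second}, $\int u_\eps\,d\varpi\leq C\eps^2$. Let $\lambda$ be a probability measure with a smooth density, radial about $x_0$ and supported in a ball contained in $\Omega$. Then $N\ast(\lambda-\varpi)=0$ on $\partial E$. If $\mu_\eps$ is supported on $\partial E$, it follows that
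\[
\eps\langle\mu_\eps,\lambda-\varpi\rangle_H=\int u_\eps\,d\lambda-\int u_\eps\,d\varpi\geq-C\eps^2 .
\]
We divide by $\eps$ and pass to the limit along the two sequences. This gives $\langle\mu_0,\lambda\rangle_H=\langle\mu_0,\varpi\rangle_H$. The right-hand side does not depend on $\lambda$, so the smooth function $H\ast\mu_0$ has the mean value property at $x_0$.
\end{proof}

\begin{lemma}\label{lem:ellipsoid}
If $H\ast\mu_0$ is harmonic in $\Omega$ for every $H\in\mathcal X$, then $E$ is an ellipsoid.
\end{lemma}

\begin{proof}
Let $\beta$ and $\beta'$ be multi-indices with $|\beta'|=|\beta|+2$. The distribution $T=\partial^{\beta'}(x^\beta N)$ is even, homogeneous of degree $-d$, and smooth away from the origin. Thus $\widehat T$ is a real even function, homogeneous of degree $0$ and smooth away from the origin. Hence $T=\Delta H$, where $H\in\mathcal X$ is defined by $\widehat H=-\widehat T/|\xi|^2$. By assumption, $T\ast\mu_0=0$ in $\Omega$. It follows that $(x^\beta N)\ast\mu_0$ is a polynomial of degree at most $|\beta|+1$ in $\Omega$.

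If $P$ is a polynomial of degree at most $j$, Taylor's formula gives
\[
N\ast(P\mu_0)=\sum_\beta\frac{(-1)^{|\beta|}}{\beta!}\,\partial^\beta P\cdot\big((x^\beta N)\ast\mu_0\big).
\]
So $N\ast(P\mu_0)$ agrees in $\Omega$ with a harmonic polynomial of degree at most $j+1$. If this polynomial is zero, then the potential, being continuous, vanishes on $\partial E$. Then $\|P\mu_0\|=0$, and $P=0$ on $\partial E$.

Let $h(j)$ be the dimension of the space of restrictions to $\partial E$ of the polynomials of degree at most $j$. We have shown that $h(j)$ does not exceed the dimension of the harmonic polynomials of degree at most $j+1$, that is,
\begin{equation}\label{eq:hilbert}
h(j)\leq(2+o(1))\frac{j^{d-1}}{(d-1)!}\qquad\text{as }j\to\infty .
\end{equation}
In particular, the ideal of the polynomials vanishing on $\partial E$ is not zero. Let $Q$ be the greatest common divisor of its elements. Since the ideal is contained in the one generated by $Q$,
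\[
h(j)\geq\binom{j+d}d-\binom{j-\deg Q+d}d=(\deg Q+o(1))\frac{j^{d-1}}{(d-1)!}.
\]
By \eqref{eq:hilbert}, $\deg Q\leq2$. After division by $Q$, the elements of the ideal have no common factor, so their common zeros form a set of dimension at most $d-2$. Hence $Q$ vanishes on a dense subset of $\partial E$, and therefore on all of $\partial E$.

Up to a change of sign, $Q$ attains a positive maximum over $E$ at a point $x_0\in\Omega$. Then $Q(x)=Q(x_0)-A(x-x_0)\cdot(x-x_0)$ for a symmetric matrix $A$. Every ray from $x_0$ meets $\partial E$, so $A$ is positive definite. Each such ray meets $\{Q=0\}$ exactly once, and thus $\partial E=\{Q=0\}$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
Let $s=d-2$. If $E$ is not an ellipsoid, Lemma~\ref{lem:ellipsoid} gives $H\in\mathcal X$ such that $H\ast\mu_0$ is not harmonic in $\Omega$. By Lemma~\ref{lem:harm}, statement (b) holds with $\Phi_1$ equal to the restriction of $H$ or of $-H$ to $\sph^{d-1}$. If $E$ is an ellipsoid, then $\mu^E_\Phi$ is supported on $\partial E$ for every admissible $\Phi$, by \cite[Theorem~1.1]{MRST}.

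The case $s<d-2$ is part (a). For $s>d-2$ we take $\Phi\equiv1$. The equilibrium potential is then constant in $\Omega$ \cite[Chapter~II]{Landkof}, whereas the potential of a probability measure on $\partial E$ has strictly positive Laplacian in $\Omega$. So the minimizer charges $\Omega$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dim}]
We apply Lemma~\ref{lem:reg} with $\varphi$ chosen so that $\lambda=\varphi\,\mu^E_\Phi\neq0$. If $s=d-2$, then $\lambda\in L^2(\R^d)$, so its support has positive measure. If $s<d-2$, then $\lambda$ has finite Riesz energy of exponent $s+2$, so its support has Hausdorff dimension at least $s+2$. For $\Phi\equiv1$ the support lies in $\partial E$ and has dimension at most $d-1$.
\end{proof}

\section{Persistence of the radially symmetric minimizer for $s<d-2$}\label{sec:sphere}

We conclude by finding the profiles that do not move the isotropic minimizer of the ball.

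\begin{proof}[Proof of Theorem~\ref{thm:sphere}]
Let $\ell=d-2-s>0$. For $|x|<1$ and $\theta\in\sph^{d-1}$, let $r_-<0<r_+$ be the roots of $|x+r\theta|^2=1$. Using polar coordinates centered at $x$ and the evenness of $\Phi$, we obtain
\begin{equation}\label{eq:chords}
\int_{\partial B}W(x-y)\,d\mathcal H^{d-1}(y)=\int_{\sph^{d-1}}\Phi(\theta)\,\frac{r_+^{\ell+1}+|r_-|^{\ell+1}}{r_++|r_-|}\,d\mathcal H^{d-1}(\theta).
\end{equation}
The left-hand side is continuous in $\R^d$, since $s<d-1$. For $|x|=1$ it therefore equals
\[
2^\ell\int_{\sph^{d-1}}|x\cdot\theta|^\ell\,\Phi(\theta)\,d\mathcal H^{d-1}(\theta).
\]
This is a cosine transform of $\Phi$. By the Funk--Hecke formula (see, e.g., \cite{Rubin}), it multiplies the spherical harmonics of even degree $j$ by
\[
\frac{c_{d,\ell}}{\Gamma\big(1+\frac{\ell-j}2\big)\Gamma\big(\frac{\ell+j+d}2\big)},\qquad c_{d,\ell}>0 .
\]
This factor vanishes exactly when $\ell$ is an even integer and $j>\ell$. If the uniform measure on $\partial B$ is the minimizer, its potential is constant on $\partial B$. This gives the necessity of the conditions in the statement.

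Sufficiency is classical when $\Phi$ is constant. Let $\ell$ be an even integer. The fraction in \eqref{eq:chords} is then $(r_+^{\ell+1}-r_-^{\ell+1})/(r_+-r_-)$, a symmetric polynomial of degree $\ell$ in $r_\pm$. Since $r_++r_-=-2x\cdot\theta$ and $r_+r_-=|x|^2-1$, it is a polynomial of degree at most $\ell$ in $\theta$. If the components of $\Phi$ of degrees $2,4,\dots,\ell$ vanish, the potential \eqref{eq:chords} therefore does not change in $B$ when $\Phi$ is replaced by its mean. The uniform measure thus satisfies \eqref{eq:EL}, and it is the minimizer.
\end{proof}

\end{document}
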